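\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[left=3.2cm,right=3.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bmu}{\bm{\mu}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\gap}{\operatorname{gap}}

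\begin{document}
\title{Hurwitz-Brill-Noether Theory in Families of Special Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of H.~Larson, the splitting type loci of a general degree $k$ cover of the line have the expected dimension. We show that the universal splitting type loci are smooth of the expected dimension, for all splitting types at once, outside a closed subset of the Hurwitz space whose codimension grows linearly with the genus. For $k\geq 4$, linear growth is best possible. In particular, a splitting type of expected dimension $-c$ occurs only in codimension at least $c$, provided that $c\leq g/(576k^6)-(k+1)^2$. The proof combines a degeneration of the Petri map with reduction modulo $p$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\pi\colon C\to\PP^1$ be a cover of degree $k$ by a smooth complex curve of genus $g$. A line bundle $L$ on $C$ has \emph{splitting type} $\bmu=(\mu_1\leq\cdots\leq\mu_k)$ if $\pi_*L\cong\bigoplus\cO(\mu_i)$. Such line bundles form a locally closed subscheme $W^{\bmu}(C)\subseteq\Pic(C)$, and every Brill-Noether variety $W^r_d(C)$ is a finite union of these. The expected codimension of $W^{\bmu}(C)$ is
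\[
|\bmu|=h^1(\End\pi_*L)=\sum_{i<j}\max\{0,\mu_j-\mu_i-1\}.
\]
We write $\cH_{g,k}$ for the Hurwitz space of connected, simply branched covers of a fixed $\PP^1$. It is smooth and irreducible of dimension $n=2g+2k-2$. We assume throughout that $k\geq3$.

\begin{theorem}\cite{Larson}\label{Thm:Larson}
For general $(C,\pi)\in\cH_{g,k}$, the locus $W^{\bmu}(C)$ has dimension $g-|\bmu|$ when this number is nonnegative, and is empty otherwise.
\end{theorem}

Cook-Powell and Jensen gave a tropical proof of the upper bound \cite{CPJ}, and another proof is due to Pflueger \cite{Pflueger}. Larson also proved that these loci are smooth, and E.~Larson, H.~Larson and Vogt established their irreducibility in positive dimension and computed their classes \cite{LLV}.

All of these theorems discard a proper closed subset of $\cH_{g,k}$, which may be a divisor. If $|\bmu|=g+100$, for instance, one expects the covers with $W^{\bmu}(C)\neq\emptyset$ to have codimension at least $100$, but Theorem~\ref{Thm:Larson} gives only codimension at least $1$. To go further, one must let the cover vary. Let $\mathcal{P}ic\to\cH_{g,k}$ be the universal Picard stack, and let
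\[
\Phi\colon\mathcal{P}ic\to\mathrm{Bun}_k(\PP^1),\qquad (C,\pi,L)\mapsto\pi_*L
\]
be the map to the stack of vector bundles on the line. The \emph{universal splitting type locus} $\mathcal{W}^{\bmu}$ is the preimage of the stratum of bundles of type $\bmu$. Let $\cS_{g,k}\subseteq\cH_{g,k}$ be the set of covers such that $\Phi$ fails to be smooth at $(C,\pi,L)$ for some $L$. This set is closed, because relative Picard schemes are proper and only the degree of $L$ modulo $k$ matters. Put
\[
c_0(g,k)=\max\Big\{1,\ \frac{g}{576k^6}-(k+1)^2\Big\}.
\]

\begin{theorem}\label{Thm:Main}
Every component of $\cS_{g,k}$ has codimension at least $c_0(g,k)$ in $\cH_{g,k}$. Over the complement of $\cS_{g,k}$, every $\mathcal{W}^{\bmu}$ is either empty or smooth of pure codimension $|\bmu|$ in $\mathcal{P}ic$.
\end{theorem}

There is no restriction on $\bmu$. We obtain a dimension bound on an arbitrary family of special covers, subject only to a bound on its codimension.

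\begin{corollary}\label{Cor:Main}
Let $\cZ\subseteq\cH_{g,k}$ be any irreducible subvariety of codimension $c<c_0(g,k)$, and let $(C,\pi)\in\cZ$ be general. Then, for every $\bmu$,
\[
\dim W^{\bmu}(C)\leq g-|\bmu|+c,
\]
and $W^{\bmu}(C)$ is empty if the right side is negative. In particular, the covers that carry a line bundle of splitting type $\bmu$ have codimension at least $\min\{|\bmu|-g,\,c_0(g,k)\}$.
\end{corollary}

The case $c=0$ is the upper bound in Theorem~\ref{Thm:Larson}, and the new content is the linear growth of $c_0(g,k)$. We make no claim about nonemptiness.

The model for these statements is the work of Eisenbud-Harris, Edidin and Steffen on Brill-Noether loci in $\mathcal{M}_g$ with $\rho\geq-3$ \cite{EH89,Edidin,Steffen}; see \cite{Vogt} for a survey. Over the Hurwitz space, the earlier results on special covers that we know of concern particular families or particular line bundles. The families include trigonal curves \cite{LarsonTrigonal}, smooth curves on Hirzebruch surfaces \cite{LV}, and totally ramified covers \cite{Aggarwal,Pflueger}. For $L=\cO_C$, Deopurkar and Patel classified the splitting types that occur in codimension one \cite{DP15}, and constructed components of the expected codimension in large genus \cite{DP}.

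\subsection{Hollow Endomorphisms}

A failure of $\Phi$ to be smooth is witnessed by a nonzero map $\theta\colon\pi_*L\to\pi_*L\otimes\cO(-2)$. This map is nilpotent. Viewed as a kernel on $C\times_{\PP^1}C$, it vanishes to second order along the diagonal, and we call such maps \emph{hollow} (Definition~\ref{Def:Hollow}). This is the analogue for covers of the condition $\mu_0=\mu_1=0$ of Arbarello and Cornalba \cite{AC}. Our first step is to show that, on a general cover, such maps fail to exist with room to spare.

\begin{theorem}\label{Thm:Gap}
Let $G=(4k-8)(k-1)(3k-1)$, and let $(C,\pi)\in\cH_{G,k}$ be general. For every line bundle $L$ on $C$, every nilpotent hollow map $\pi_*L\to\pi_*L\otimes\cO(1)$ is zero.
\end{theorem}

We prove this in Section~\ref{Sec:Links}. As in \cite{Larson,LLV}, we degenerate to a chain of totally ramified covers, and as in \cite{EH83}, we follow an order of vanishing along the chain. The difficulty is to show that this order must increase strictly.

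\subsection{Reduction Modulo $p$}

To apply Theorem~\ref{Thm:Gap} to a component $\cZ$ of $\cS_{g,k}$, we would like to degenerate within $\cZ$ until most branch points lie on general tails of genus $G$. A dimension count lets us bring branch points together, but it does not control their monodromy, so the tails could be disconnected. In Section~\ref{Sec:Frob} we overcome this by viewing the covers in $\cZ$ as rational curves on an auxiliary variety and composing with Frobenius, a device due to Mori \cite{Mori}. The resulting curves deform to covers with many nodes and connected normalization, and the nodes can then be moved between any two sheets. A degree count finishes the proof in Section~\ref{Sec:Dim}.

For each $k\geq4$ and infinitely many $g$, the set $\cS_{g,k}$ is nonempty of codimension less than $g$ (Example~\ref{Ex:Sharp}). Thus the exceptional set cannot be removed, and the order of growth in $g$ is optimal. We do not expect the dependence on $k$ to be optimal, and we have not been able to answer the following.

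\begin{question}
Is there a constant $\epsilon>0$, independent of $k$, such that $\operatorname{codim}\cS_{g,k}\geq\epsilon g$?
\end{question}

\section{Preliminaries}

\subsection{Hollow Endomorphisms}\label{Sec:Hollow}

Let $B$ be a regular integral scheme on which $2$ is invertible. We call a finite flat map $\pi\colon C\to B$ of degree $k$ \emph{mild} if it is generically \'etale and each geometric fiber has at least $k-1$ points. \'Etale locally near a branch point, $C$ is then the disjoint union of a double cover $y^2=\delta$ and $k-2$ trivial sheets.

Let $L$ be a generically invertible coherent sheaf on $C$ such that $E=\pi_*L$ is locally free. Let $\theta$ be an endomorphism of $E$, possibly with values in a line bundle on $B$. At the geometric generic point, $E$ is a sum of $k$ lines indexed by the sheets, so $\theta$ has \emph{entries} $\theta_{i,i'}$. Near a branch point, we write $\theta_\circ$ for the $2\times2$ diagonal block corresponding to the double cover.

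\begin{definition}\label{Def:Hollow}
We say that $\theta$ is \emph{hollow} if
\begin{enumerate}
\item[(H1)] $\theta_{i,i}=0$ for all $i$, and
\item[(H2)] near every branch point, the endomorphism $y^{-1}\theta_\circ$ is regular.
\end{enumerate}
\end{definition}

Suppose that $L$ is invertible, and trivialize it locally. Then (H1) gives $\theta_\circ=\alpha\iota$, where $\iota$ is the involution $y\mapsto-y$ and $\alpha=\theta_\circ(1)$ is a regular function. Condition (H2) says that $y$ divides $\alpha$. Hence the hollow endomorphisms form a locally free sheaf of rank $k(k-1)$. Its formation commutes with pullback along any map $B'\to B$ of regular integral schemes whose image is not contained in the branch locus.

\begin{lemma}\label{Lem:Obstruction}
If $\Phi$ is not smooth at $(C,\pi,L)$, then there is a nonzero nilpotent hollow map $E\to E\otimes\cO(-2)$.
\end{lemma}

\begin{proof}
Both stacks are smooth, so the differential of $\Phi$ does not surject onto $H^1(\End E)$. By Serre duality, its image is annihilated by some nonzero $\theta\in H^0(\End E\otimes\omega_{\PP^1})$. The coefficients of the characteristic polynomial of $\theta$ are sections of negative line bundles, so $\theta$ is nilpotent.

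Deforming $L$ gives the map $H^1(\pi_*\cO_C)\to H^1(\End E)$. Dualizing, we see that $\operatorname{tr}(\theta f)=0$ for every local section $f$ of $\pi_*\cO_C$. This is (H1).

Now move a single branch point, replacing $y^2=x$ by $y^2=x-\varepsilon$ and keeping a local trivialization of $L$. Away from $x=0$, this multiplies $y$ by $1-\varepsilon/2x$. The resulting class in $H^1(\End E)$ is therefore represented, up to a scalar, by the principal part $x^{-1}\operatorname{diag}(0,1)$ in the basis $1,y$ of the block. Write $\theta_\circ=(\alpha_0(x)+\alpha_1(x)y)\iota\,dx$. The residue pairing of $\theta$ with this principal part is $-\alpha_0(0)$. Thus $\alpha_0(0)=0$, which is (H2).
\end{proof}

\subsection{Links}

Here and in Section~\ref{Sec:Links}, ground fields are algebraically closed extensions of $\CC$, and $\zeta=e^{2\pi i/k}$. A \emph{link} is a degree $k$ cover of the $x$-line that is mild over $\Gm$ and totally ramified over $0$ and $\infty$, at smooth points $P_0$ and $P_\infty$. A \emph{hollow endomorphism on a link} means a sheaf $L$ and a nonzero hollow endomorphism $\theta$ of $\pi_*L$, both given over $\Gm$.

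Let $t^k=x$, and trivialize $L$ on punctured formal neighborhoods of $P_0$ and $P_\infty$. On each of them we can write
\[
(\theta s)(t)=\sum_{j\in\ZZ/k\ZZ}\theta_j(t)\,s(\zeta^jt),
\]
and $\theta_0=0$ by (H1). Define integers $a,a'$ and nonzero vectors $Q=(Q_j)$, $Q'=(Q'_j)$ by
\[
\theta_j=Q_jt^a+O(t^{a+1})\ \text{ at }P_0,\qquad \theta_j=Q'_jt^{a'}+O(t^{a'-1})\ \text{ at }P_\infty .
\]
We call $Q$ and $Q'$ the \emph{initial} and \emph{terminal} vectors, and say that $\theta$ is \emph{level} if $a=a'$. The integers $a,a'$ do not depend on our choices. The vectors are well defined up to scalars and the substitutions $Q_j\mapsto\zeta^{dj}Q_j$ with $d\in\ZZ$, and we always consider them up to these operations. We say that $Q$ is \emph{defined over} a subfield $\Omega$ if it is proportional to a vector in $\Omega^k$.

If $\theta$ is nilpotent, then
\begin{equation}\label{eq:nilp}
k\nmid a .
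\end{equation}
Indeed, choose $i$ with $\sum_jQ_j\zeta^{ij}\neq0$. If $k$ divided $a$, then $\theta^e(t^i)$ would have order exactly $i+ea$ for all $e$.

Let $\sigma=(1\,2\cdots k)$ and $\tau=(1\,2)$. We write $\cT_r$ for the irreducible component of the space of smooth links of genus $r$ containing those with monodromy $(\sigma,\tau,\ldots,\tau,\sigma^{-1})$, where $\tau$ appears $2r$ times. A member of $\cT_r$ is \emph{generic over} $\Omega$ if its $2r$ simple branch points are algebraically independent over $\Omega$. The existence of a hollow endomorphism with prescribed $a,a'$, subject to constructible conditions on $Q,Q'$ over $\Omega$, is a constructible property of the link. So it holds for one generic member if and only if it holds for all.

A \emph{nodal link} is obtained from the cover $x=t^k$ by identifying $t_l$ with $\zeta t_l$ for $l=1,\ldots,r$, where the $t_l^k$ are distinct and nonzero. It is \emph{generic over} $\Omega$ if the $t_l$ are algebraically independent over $\Omega$.

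\subsection{Degenerations}

Splitting the monodromy tuple, or pairing its transpositions, gives the following two standard degenerations of a member of $\cT_r$ that is generic over $\Omega$. They are defined over a complete discrete valuation ring $R\supset\Omega$, which we extend when necessary, and $\varpi$ is a nonzero element of its maximal ideal.
\begin{enumerate}
\item[(D1)] Given $r=r_1+\cdots+r_s$, place the $i$th group of $2r_i$ branch points at $\varpi^{-k(i-1)}b_{i,l}$, where the $b_{i,l}$ are independent constants. The limit is a chain of links in $\cT_{r_1},\ldots,\cT_{r_s}$, whose branch points $b_{i,l}$ are jointly algebraically independent over $\Omega$.
\item[(D2)] Place the branch points at $t_l^k\pm\varpi b_l$, where the $t_l$ and $b_l$ are independent constants. The limit is a nodal link with $r$ nodes, generic over $\Omega$. Here we set $s=1$.
\end{enumerate}

\begin{lemma}\label{Lem:Limit}
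In (D1) or (D2), a hollow endomorphism on the generic fiber induces one on each limit link, nilpotent if the original is. Their invariants satisfy
\[
a\leq a_1,\qquad a'_i\leq a_{i+1},\qquad a'_s\leq a' .
\]
If $a'_i=a_{i+1}$, then the terminal vector on link $i$ is the initial vector on link $i+1$. If $a=a_1$ and $Q$ is defined over $\Omega$, then $Q$ is the initial vector on link $1$.
\end{lemma}

\begin{proof}
Each limit link, over $\Gm$, is the special fiber of a normal mild cover of $\mathbb{G}_{m,R}$. Extend $L$ to a reflexive sheaf on this cover. Its pushforward is reflexive on a regular surface, hence locally free. Scale $\theta$ so that it is regular and nonzero on the special fiber. Nilpotence and (H1) persist. So does (H2), since $y^{-1}\theta_\circ$ is regular in codimension one.

The part of the generic fiber between links $i$ and $i+1$ is an annulus $1<|t|<\rho$, in the coordinate of link $i$. The line bundle $L$ is trivial there, because the class group of the complete local ring at the node is generated by vertical divisors. Expand $(\theta_j)_j=\sum_dv_dt^d$ with vector coefficients $v_d$. The expansions on the two links are the normalized reductions of this series at the two ends of the annulus. Thus $a'_i$ is the largest $d$ maximizing $|v_d|$, and $a_{i+1}$ is the smallest $d$ maximizing $|v_d|\rho^d$. It follows that $a'_i\leq a_{i+1}$. If both equal $d$, then both vectors are the normalized reduction of $v_d$.

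The same argument applies to the punctured discs about $P_0$ and $P_\infty$, where the series begins with $Qt^a$ and ends with $Q't^{a'}$, respectively.
\end{proof}

\section{Hollow Endomorphisms on Links}\label{Sec:Links}

This section is devoted to Theorem~\ref{Thm:Gap}. We first show that $a'\geq a$ on a generic link. We then show that, on a sufficiently long link, equality forces the moduli of the link to depend on the initial vector.

\subsection{Nodal Links}

Let $\theta$ be a hollow endomorphism on a nodal link. Number the nodes so that $L$ is locally free at exactly the first $r'$ of them. Then the sections of $L$ are the Laurent polynomials $s$ with $s(\zeta t_l)=\lambda_ls(t_l)$ for $l\leq r'$, for some nonzero constants $\lambda_l$. The $\theta_j$ are rational functions of $t$.

For $t$ near $t_l$, call $\zeta^it$ the $i$th sheet, so that $\theta_{i,i'}=\theta_{i'-i}(\zeta^it)$ and the node joins sheets $0$ and $1$. If $l>r'$, then all entries are regular at $t_l$, and (H2) says that $\theta_{0,1}$ and $\theta_{1,0}$ vanish there. If $l\leq r'$, then the sections on these two sheets are generated by $(z,0)$ and $(1,\lambda_l)$, where $z=x-t_l^k$, and $y$ acts by $(z,-z)$. We obtain the following conditions at $t_l$, for $i,i'\notin\{0,1\}$.
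\begin{enumerate}
\item[(a)] The entries $\theta_{i,i'}$, $\theta_{0,i}$, $\theta_{1,i}$ are regular, and $\theta_{1,i}-\lambda_l\theta_{0,i}$ vanishes.
\item[(b)] The entries $\theta_{i,0}$, $\theta_{i,1}$ have at most simple poles, and $\theta_{i,0}+\lambda_l\theta_{i,1}$ is regular.
\item[(c)] The entries $\theta_{0,1}$, $\theta_{1,0}$ vanish, and $\theta_{1,0}+\lambda_l^2\theta_{0,1}$ vanishes to order two.
\end{enumerate}
Here (a) and (b) express the regularity of $\theta$, and (c) is (H2).

Put $\Pi(t)=\prod_{l\leq r'}(1-t/t_l)$ and $\rho_l=\Pi(\zeta t_l)/\Pi(\zeta^{-1}t_l)$. We can write
\[
\theta_j=\frac{t^aN_j(t)}{\Pi(\zeta^jt)\,\Pi(\zeta^{j-1}t)},
\]
where $N_j$ is a polynomial of degree at most $2r'+a'-a$ with $N_j(0)=Q_j$. For $1\leq j\leq k-2$ and $l\leq r'$, condition (a) with $i=j+1$ and condition (b) with $i=-j$ become
\begin{equation}\label{eq:rec}
N_{j+1}(t_l)=\zeta^a\lambda_l^{-1}N_j(\zeta t_l),\qquad
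N_{j+1}(\zeta^{-j}t_l)=-\rho_l\lambda_l^{-1}N_j(\zeta^{-j}t_l).
\end{equation}
The vanishing of $\theta_{0,1}$ and $\theta_{1,0}$ gives
\begin{equation}\label{eq:div}
\Pi(t)^2\prod_{l>r'}(t-t_l)\ \text{ divides }N_1(t),\qquad \Pi(t)^2\ \text{ divides }N_{k-1}(\zeta t).
\end{equation}

\begin{proposition}\label{Prop:Mono}
On a nodal link, or on a member of $\cT_r$ that is generic over $\CC$, every hollow endomorphism satisfies $a'\geq a$.
\end{proposition}

\begin{proof}
Suppose that $a'<a$ on a nodal link, so that every $N_j$ has degree less than $2r'$. Then $N_1=0$ by \eqref{eq:div}. If $N_j=0$, then $N_{j+1}$ has $2r'$ distinct roots by \eqref{eq:rec}, so it vanishes too. Hence $\theta=0$, a contradiction. The statement for $\cT_r$ follows from (D2) and Lemma~\ref{Lem:Limit}.
\end{proof}

\begin{corollary}\label{Cor:Finite}
Let $C\in\cT_r$ be generic over $\CC$ and defined over $\Omega$. If a level hollow endomorphism on $C$, over any extension of $\Omega$, has initial vector defined over $\Omega$, then so is its terminal vector.
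\end{corollary}

\begin{proof}
Fix $a$ and $Q\in\Omega^k$, with $Q_{j_0}\neq0$. Consider pairs $(L,[\theta])$, where $L\in\Pic^0(C)$ and $\theta$ is a hollow endomorphism, up to scalars, whose expansions have the form $\alpha Qt^a+O(t^{a+1})$ at $P_0$ and $O(t^a)$ at $P_\infty$. These conditions are linear in $\theta$, so the pairs form a projective scheme over $\Omega$. By Proposition~\ref{Prop:Mono}, the scalar $\alpha$ never vanishes. Hence the coefficient of $t^a$ in $\theta_j$ at $P_\infty$, divided by $\alpha Q_{j_0}$, is a regular function on this scheme. It is constant on each connected component, with value in $\Omega$.
\end{proof}

The next result is the first place where we use the second half of (c).

\begin{proposition}\label{Prop:Nodal}
Consider a nodal link with $r\geq3k-6$ nodes that is generic over $\Omega$. If a level hollow endomorphism has initial vector $Q$ defined over $\Omega$, then $Q_1=0$.
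\end{proposition}

\begin{proof}
Scale $\theta$ so that $Q\in\Omega^k$, and suppose that $Q_1\neq0$. Since $\deg N_j\leq2r'$, it follows from \eqref{eq:div} that $r'=r$, that $N_1=Q_1\Pi^2$, and that $N_{k-1}(\zeta t)=Q_{-1}\Pi(t)^2$. Condition (c) now reads
\[
\lambda_l^2=-\zeta^a(Q_{-1}/Q_1)\,\rho_l .
\]
Let $K=\Omega(t_1,\ldots,t_r)$, and for $S\subseteq\{1,\ldots,r\}$ write $\lambda_S=\prod_{l\in S}\lambda_l$. If $l\in S$ and $l'\notin S$, then $\lambda_S^2\in K$ has a simple zero along $t_{l'}=\zeta t_l$, because $\zeta\neq\zeta^{-1}$. So $\lambda_S^2$ is not a square in $K$ when $S$ is nonempty and proper. Since $r>2(k-2)$, Kummer theory shows that the $\lambda_S$ with $|S|\leq k-2$ are linearly independent over $K$.

The polynomial $N_{j+1}$ is determined by $N_{j+1}(0)=Q_{j+1}$ and the $2r$ values in \eqref{eq:rec}. Moreover, $\lambda_l^{-1}\lambda_S\in K^*\lambda_{S\triangle\{l\}}$. By induction and Lagrange interpolation,
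\[
N_j=\sum_{|S|\leq j-1}\lambda_SN_{j,S}\qquad(1\leq j\leq k-1)
\]
for unique polynomials $N_{j,S}\in K[t]$ of degree at most $2r$.

We claim that for each $j$ there is a set $S$ of size $j-1$ with $N_{j,S}\neq0$. This holds for $j=1$. Suppose that it holds for some $j\leq k-2$ and $S$. For each $l\notin S$, the polynomial $N_{j,S}$ is divisible by $(t-t_l)(t-\zeta^{1-j}t_l)$. For $j=1$ this is \eqref{eq:div}. For $j>1$ it follows from \eqref{eq:rec}, since $\lambda_{S\cup\{l\}}$ does not occur in $N_{j-1}$. Thus $N_{j,S}$ has at most $2|S|$ further roots. As $r-|S|>2|S|$, there is an $l\notin S$ with $N_{j,S}(\zeta t_l)\neq0$. By \eqref{eq:rec}, we have $N_{j+1,S\cup\{l\}}(t_l)\neq0$, which proves the claim.

For $j=k-1$, the claim contradicts the fact that $N_{k-1}\in K[t]$.
\end{proof}

\subsection{Elliptic Links}

To apply Proposition~\ref{Prop:Nodal}, we need a way of making $Q_1$ nonzero. Let $J$ and $J'$ be the least positive integers with $Q_J\neq0$ and $Q_{-J'}\neq0$, and define $\gap(Q)=J+J'$. Then $2\leq\gap(Q)\leq k$.

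\begin{proposition}\label{Prop:Elliptic}
Let $C\in\cT_1$ be generic over $\Omega$. Let $\theta$ be a level hollow endomorphism on $C$ such that $k\nmid a$ and $Q$ is defined over $\Omega$. If $\gap(Q)>2$, then $\gap(Q')<\gap(Q)$.
\end{proposition}

\begin{proof}
Let $K$ be the completed algebraic closure of $\Omega((q))$, with valuation $v(q)=1$. The function
\[
\vartheta(z)=\sum_{e\in\ZZ}(-1)^eq^{e(e-1)/2}z^e
\]
has simple zeros on $q^{\ZZ}$ and no others, and $\vartheta(qz)=\vartheta(1/z)=-z^{-1}\vartheta(z)$. Put $f=\vartheta(z)/\vartheta(\zeta z)$. Then $x=f^k$ is a function on the Tate curve $K^*/q^{\ZZ}$, totally ramified at $P_0=1$ and $P_\infty=\zeta^{-1}$, and we may take $t=f$ near both points. Modulo $q$, this cover is the nodal link in which $t=\zeta^{-1}$ is identified with $t=1$, so it belongs to $\cT_1$. Its $j$-invariant is not in $\Omega$, so it is generic over $\Omega$ up to scaling $x$. Scaling does not affect the statement, and we may assume that $C$ is this link.

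\emph{Step 1: a formula for $\theta$.} Extend $L$ to a line bundle of degree $1$ on $C$. Its rational sections are the meromorphic functions with $s(qz)=-(uz)^{-1}s(z)$, for some $u\in K^*$ with $\nu=v(u)\in[0,1)$. Set $w_i=\zeta^{i-1}u$ and
\[
s_i=f^i\,\vartheta(w_{i+1}z),\qquad s_i^*=\chi f^{-i}\,\vartheta(z/w_i),\qquad\chi=\frac{dz/z}{\vartheta(z)\vartheta(\zeta z)\,dx/x}.
\]
These are rational sections of $L$ and $L^{-1}$, respectively. The function $\chi$ has simple poles at the two simple ramification points $z_1,z_2$, and no other zeros or poles. Hence
\[
\phi_i(s)=s_{i+a}\operatorname{Tr}(s_i^*s),\qquad i\in\ZZ/k\ZZ,
\]
lies in the space $U$ of endomorphisms of $\pi_*L$ over $\Gm$ whose expansions are $O(t^a)$ at both $P_0$ and $P_\infty$. We claim that the $\phi_i$ form a basis of $U$. Write $V_{i,i'}=H^0(L(-iP_0+i'P_\infty))$. Elements of $U$ map $V_{i,i'}$ into $V_{i+a,i'+a}$, and $V_{i,i}$ is spanned by $s_i$.

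If no $w_i$ equals $1$, then $s_i$ and $s_i^*$ have orders $i$ and $-i$ at $P_0$. So any $k$ consecutive members of either sequence form a basis over $K(x)$. The $\phi_i$ are therefore independent, and $\dim U\leq k$.

If $w_{i_0+1}=1$, then $s_{i_0}=s_{i_0+1}$ and $s^*_{i_0}=s^*_{i_0+1}$. Orders at $P_0$ show that these are the only relations over $K(x)$ in the range $i_0\leq i<i_0+k$. Translation by $a$ does not preserve $\{i_0,i_0+1\}$ modulo $k$, so the $\phi_i$ are again independent. To obtain a basis over $K(x)$, replace $s_{i_0}$ by a section in $V_{i_0,i_0+1}$ of order $i_0$ at $P_0$. An element of $U$ maps this section into a space of dimension two. It maps $s_{i_0+1}\in V_{i_0+1,i_0}$ into $H^0(\cO(aP_\infty-aP_0))=0$. Again $\dim U\leq k$, and the claim follows.

Write $\theta=\sum_ic_i\phi_i$.

\emph{Step 2: the equations.} Let $\beta=\zeta^{a+1}$ and $\psi_z(w)=\vartheta(\beta wz)\vartheta(z/w)$. Each $\psi_z$ lies in the space $\Psi$ of analytic functions on $K^*$ with $\psi(qw)=(\beta qw^2)^{-1}\psi(w)$. Comparing Laurent coefficients shows that $\Psi$ has the basis
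\[
\Theta_\pm(w)=\sum_{e\in\ZZ}q^{e^2/4}(\pm\beta^{1/2}w)^e .
\]
The zeros of $\psi_z$ are $z$ and $1/\beta z$ modulo $q^{\ZZ}$. By Abel's theorem for $dx/x$, we have $z_1z_2\equiv\zeta^{-1}$, and $\zeta^{-1}\neq\beta^{-1}$ because $k\nmid a$. Therefore $\{\psi_{z_1},\psi_{z_2}\}$ and $\{\psi_1,\psi_{1/\zeta}\}$ are also bases of $\Psi$.

Define $\ell_j(\psi)=\sum_ic_i\zeta^{-ij}\psi(w_i)$. Since $\theta_j(t)=\sum_ic_is_{i+a}(t)s_i^*(\zeta^jt)$, we have
\begin{equation}\label{eq:QQ}
Q_j=\ell_j(\psi_1),\qquad Q'_j=\ell_j(\psi_{1/\zeta}),
\end{equation}
up to nonzero factors independent of $j$. So $Q_j=Q_j'=0$ if and only if $\ell_j$ vanishes on $\Psi$.

Now consider $H(z,z')=\sum_ic_is_{i+a}(z)s_i^*(z')/\chi(z')$. By (H1), it vanishes on the diagonal. By (H2), the function $H(z,\iota z)$ vanishes to order two at each ramification point $z_b$. Hence both partial derivatives of $H$ vanish at $(z_b,z_b)$. Since $df$ vanishes at $z_b$, their difference is a nonzero multiple of $\ell_0(w\psi'_{z_b})$. It follows that
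\begin{equation}\label{eq:deriv}
\ell_0(\psi)=\ell_0(w\psi')=0\qquad\text{for all }\psi\in\Psi .
\end{equation}

Put $\hat c_e=\sum_ic_i\zeta^{ie}$, and scale $\theta$ so that $\min_ev(\hat c_e)=0$. Let $\eta=\beta^{1/2}w_0$ and
\[
F(X)=\sum_{e\in\ZZ}q^{e^2/4}\eta^e\hat c_eX^e .
\]
Then $\ell_j(\Theta_\pm)=q^{j^2/4}(\pm\eta)^jF(\pm q^{j/2})$, and \eqref{eq:deriv} says that $F$ has double zeros at $\pm1$.

\emph{Step 3: counting zeros.} After rescaling, the two expressions in \eqref{eq:QQ} are
\[
\sum_ic_i\zeta^{-i(j+1)}\vartheta(\beta w_i)\vartheta(w_i)\qquad\text{and}\qquad\sum_ic_i\zeta^{-i(j+1)}\vartheta(\beta w_i/\zeta)\vartheta(\zeta w_i).
\]
Modulo the maximal ideal, each has the form $\hat c_{-j-1}+\epsilon_1\hat c_{-j}+\epsilon_2\hat c_{-j+1}$. If $\nu>0$ then $\epsilon_1=\epsilon_2=0$, and if $\nu=0$ then $\epsilon_2\neq0$. When $\nu=0$, the double zeros of the even and odd parts of $F$ at $1$ show that $\hat c_{-1},\hat c_0,\hat c_1$ are nonunits. In that case, let $e_1\leq-2$ and $e_2\geq2$ be the indices nearest to $0$ for which $\hat c_e$ is a unit. Both reductions then vanish for $1-e_2<j<-e_1-1$, and are nonzero at the two endpoints.

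In either case the reduction of $Q$ is nonzero. It has the same support as $Q$, because $Q$ is defined over $\Omega$. We conclude that:
\begin{itemize}
\item $Q'_J$ and $Q'_{-J'}$ are nonzero;
\item $\hat c_{-J-1}$ is a unit, and so is $\hat c_{J'-1}$ (if $\nu>0$) or $\hat c_{J'+1}$ (if $\nu=0$).
\end{itemize}

Suppose that $\gap(Q')\geq\gap(Q)$. Then $Q_j=Q'_j=0$ for $-J'<j<J$, so $F(\pm q^{j/2})=0$ for these $j$. Counting the double zeros, $F$ has at least $2(J+J')$ zeros in the annulus $1-J'\leq2v(X)\leq J-1$.

On the other hand, up to a constant independent of $e$, the $e$th term of $F(X)$ has valuation
\[
\tfrac14\big(e+2\nu+2v(X)\big)^2+v(\hat c_e).
\]
On this annulus, the vertex of the parabola lies in $[-J-1,\,J'-1]$. By the second item above, every dominant term has index in $[-J-1,\,J'+1]$. By the theory of Newton polygons, $F$ has at most $J+J'+2$ zeros in the annulus. Thus $J+J'\leq2$, contrary to hypothesis.
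\end{proof}

\subsection{Chains of Links}

\begin{lemma}\label{Lem:Depend}
Let $Q$ be defined over $\Omega$, and let $C\in\cT_r$ be generic over $\Omega$, where $r\geq3k-8+\gap(Q)$. Then $C$ has no nilpotent level hollow endomorphism with initial vector $Q$.
\end{lemma}

\begin{proof}
Suppose that it has one. In either degeneration, Lemma~\ref{Lem:Limit} and Proposition~\ref{Prop:Mono} show that all of the integers $a_i,a_i'$ equal $a$. If $\gap(Q)=2$, then (D2) contradicts Proposition~\ref{Prop:Nodal}.

Otherwise, apply (D1) with $r=1+(r-1)$. Let $Q'$ be the terminal vector on the first link, which is the initial vector on the second. By \eqref{eq:nilp} and Proposition~\ref{Prop:Elliptic}, we have $\gap(Q')<\gap(Q)$. By Corollary~\ref{Cor:Finite}, the vector $Q'$ is defined over the algebraic closure of $\Omega(b_{1,1},b_{1,2})$. The second link is generic over this field, so we conclude by induction on the gap.
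\end{proof}

\begin{lemma}\label{Lem:Twist}
Suppose that a general cover in $\cH_{g,k}$ has a nonzero nilpotent hollow map $\pi_*L\to\pi_*L\otimes\cO(m)$ for some line bundle $L$. Then every member of $\cT_g$ has a nilpotent hollow endomorphism with $a'-a\leq km+2k-2$.
\end{lemma}

\begin{proof}
Every smooth connected cover is a specialization of the general member of $\cH_{g,k}$. The line bundle specializes, and so does the map after scaling. The limit is regular on $\PP^1$, nonzero, nilpotent, and hollow over $\Gm$. At $P_0$, the series $\theta(t^i)=t^i\sum_j\zeta^{ij}\theta_j$ is regular for $0\leq i<k$, so $a\geq1-k$. Likewise $a'\leq km+k-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Gap}]
Suppose that the theorem fails. By Lemma~\ref{Lem:Twist}, a generic member of $\cT_G$ has a nilpotent hollow endomorphism with $a'-a\leq3k-2$. Let $r=4k-8$, and use (D1) to degenerate to a chain of $(3k-1)(k-1)$ links in $\cT_r$. By Lemma~\ref{Lem:Limit} and Proposition~\ref{Prop:Mono},
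\[
a\leq a_1\leq a'_1\leq a_2\leq a_2'\leq\cdots\leq a' .
\]
So there are $k-1$ consecutive links $C_1,\ldots,C_{k-1}$ on which all of these integers agree.

The initial vector on $C_1$ is a point of $\PP^{k-2}$, so it is defined over an algebraically closed field $\Omega_1$ of transcendence degree at most $k-2$ over $\CC$. Let $\Omega_{i+1}$ be the algebraic closure of the field generated over $\Omega_i$ by the branch points of $C_i$. By Lemma~\ref{Lem:Limit} and Corollary~\ref{Cor:Finite}, the initial vector on $C_i$ is defined over $\Omega_i$. By Lemma~\ref{Lem:Depend}, the link $C_i$ is not generic over $\Omega_i$. Hence $\Omega_k$ has transcendence degree at most
\[
(k-2)+(k-1)(2r-1)<2r(k-1).
\]
But $\Omega_k$ contains $2r(k-1)$ algebraically independent branch points, a contradiction.
\end{proof}

\section{Frobenius and General Tails}\label{Sec:Frob}

In this section, we construct the degeneration to which Theorem~\ref{Thm:Gap} will be applied. Fix a component $\cZ$ of $\cS_{g,k}$ of codimension $c$, and put
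\[
c_1=c+(k+1)^2,\qquad h=G+k-1 .
\]
A cover in $\cH_{G,k}$ has $2h$ branch points. Let $p>k$ be a sufficiently large prime, and let $\kappa=\overline{\mathbb{F}}_p$.

\subsection{Amplification}

\begin{proposition}\label{Prop:Amplify}
There is a smooth irreducible variety $M$ over $\kappa$, with a point $o$, that parameterizes a family of mild covers of $\PP^1$ with the following properties.
\begin{enumerate}
\item A general member is smooth and simply branched, and has a nonzero nilpotent hollow map $\pi_*L\to\pi_*L\otimes\cO(-2p)$ for some line bundle $L$.
\item The member over $o$ is integral. Its branch divisor is $p(b_1+\cdots+b_n)$, with the $b_i$ distinct.
\item The differential at $o$ of the branch map $M\to\Sym^{pn}\PP^1$ has corank at most $pc_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{Lem:Obstruction} at the geometric generic point of $\cZ$. Twisting $L$ by a power of $\pi^*\cO(1)$ does not change $\End\pi_*L$, so we may assume that $C\subset\PP^3$ and $L=\cO_C(1)$. Spread these data out over a smooth variety $Z$ dominating $\cZ$.

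Let $U\subset\mathrm{Hilb}^k(\PP^3)$ be the open set of subschemes supported at $k-1$ or more points. It is smooth and irreducible of dimension $3k$, and its universal family is mild. By Section~\ref{Sec:Hollow}, the hollow endomorphisms of the pushforward of $\cO_{\PP^3}(1)$ form a vector bundle $\mathcal{K}$ on $U$. Let $\mathbb{V}$ be the total space of $\cO(-2)\boxtimes\mathcal{K}$ over $\PP^1\times U$. Its dimension is $1+3k+k(k-1)=(k+1)^2$.

Our family defines a morphism $Z\times\PP^1\to\mathbb{V}$. Let $X$ be a quasi-projective resolution of the closure of its image. The morphism lifts to $X$ outside a set of codimension two, hence everywhere after shrinking $Z$. The variety $X$ carries a mild cover with branch divisor $D$, a line bundle on this cover, and a hollow endomorphism with values in the pullback of $\cO(-2)$. This endomorphism is nilpotent, since $Z\times\PP^1$ dominates $X$.

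Let $\gamma\colon\PP^1\to X$ be the curve given by a general point of $Z$. By generic smoothness, $\gamma^*T_X$ is generically generated by global sections, so it has no negative summand. The divisor $\gamma^*D$ is the branch divisor of a cover in $\cH_{g,k}$, so it is reduced of degree $n$. We therefore have an exact sequence
\begin{equation}\label{eq:log}
0\to T\to\gamma^*T_X\to\gamma^*\cO_D(D)\to0,
\end{equation}
which defines $T$. On global sections, the second map is the differential of $\gamma\mapsto\gamma^*D$, and its cokernel is $H^1(T)$. The image of $Z$ in $\Sym^n\PP^1$ has codimension $c$, so $h^1(T)\leq c$. Writing $T=\bigoplus\cO(d_i)$, we obtain
\[
\sum_i\max\{0,-d_i\}\leq c+\dim X\leq c_1 .
\]

Spread out all of these data, including the splittings of $T$ and $\gamma^*T_X$, over a finitely generated ring, and specialize to $\kappa$. Let $\Fr\colon\PP^1\to\PP^1$ be the map $x\mapsto x^p$, and let $o=\gamma\circ\Fr$. Since $H^1(\Fr^*\gamma^*T_X)=0$, the point $o$ has a smooth irreducible neighborhood $M$ in $\mathrm{Mor}(\PP^1,X)$. We may assume that no curve in $M$ lies in $D$. Pulling back from $X$ gives the family.

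The curves $\gamma\circ\varphi$ with $\deg\varphi=p$ form an irreducible family through $o$, and (1) holds for general $\varphi$. By openness it holds at a general point of $M$. Property (2) holds because $\Fr$ is purely inseparable and the cover given by $\gamma$ is integral and separable. Finally, $\Fr$ is flat, so \eqref{eq:log} remains exact after pullback. The corank in (3) is therefore $h^1(\Fr^*T)=\sum_i\max\{0,-pd_i-1\}\leq pc_1$.
\end{proof}

\subsection{Producing Tails}

Let $\mathcal{A}$ be the stack of admissible covers of degree $k$ with $pn$ ordered simple branch points. Since $p>k$, it is proper and quasi-finite over $\overline{M}_{0,pn}$ \cite{HM,ACV}. A \emph{tail} of an admissible cover is a component of the target with one node and $2h$ marked points, over which the cover is connected, and is unramified at the node. The cover over a tail is smooth and simply branched of genus $G$.

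\begin{proposition}\label{Prop:Tails}
Let $V\subseteq M_{0,2h+1}$ be a dense open set over $\kappa$. There is a family of admissible covers in $\mathcal{A}$, over a discrete valuation ring containing its residue field $\kappa$, such that:
\begin{enumerate}
\item the generic fiber is smooth, and has a nonzero nilpotent hollow map $\pi_*L\to\pi_*L\otimes\cO(-2p)$ for some line bundle $L$, and
\item the special fiber has at least $\frac{n(p-1)}{2h}-4pc_1$ tails whose moduli lie in $V$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $N=n(p-1)/2$ and $c_2=pc_1$. We may assume that $N/h>4c_2$.

\emph{Step 1: making nodes.} Let $\widetilde M\to M$ be the finite flat cover that orders the branch points, and let $\tilde o$ be a point over $o$. For each $i$, divide the $p$ branch points at $b_i$ into one single point and $(p-1)/2$ pairs. Impose $n+N$ equations on $\widetilde M$: each single point stays at $b_i$, and the two points of the $l$th pair are equal, say to $x_l$. Let $\xi$ be the geometric generic point of a component of the resulting locus through $\tilde o$.

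This component has dimension at least $\dim M-n-N$. By Proposition~\ref{Prop:Amplify}(3), the fiber of the branch map has dimension at most $\dim M-(n+2N)+c_2$ at $\tilde o$. Hence some $N-c_2$ of the $x_l$ are algebraically independent at $\xi$. Each remaining $x_l$ equals at most one of these. We can therefore choose $N_1=N-2c_2$ pairs whose positions are algebraically independent and distinct from all other branch points. We call these pairs \emph{free}.

The cover $C_\xi$ is integral, because the cover over $o$ is. Its normalization $C'$ is ramified exactly where the branch divisor has odd multiplicity. So $C'$ is a connected cover, simply branched over $b_1,\ldots,b_n$. Tame covers with a fixed branch locus do not vary, so $C'$ is defined over $\kappa$. Its monodromy group is transitive and generated by transpositions, hence is $S_k$. Thus the closure $Y\subset C'\times_{\PP^1}C'$ of the complement of the diagonal is an irreducible curve.

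Over a free $x_l$, the curve $C_\xi$ has a node, whose two branches give a point $y_l\in Y$. By algebraic independence, $(y_l)$ lies over the generic point of $Y^{N_1}$.

\emph{Step 2: moving the nodes.} Choose a component of $\widetilde M$ containing $\xi$. By flatness it dominates $M$, so its general member defines a point of $\mathcal{A}$. Let $\mathcal{B}\subseteq\mathcal{A}$ be the closure of these points. The image of $\mathcal{B}$ in $\overline{M}_{0,pn}$ has codimension at most $c_2$.

The target of each admissible cover has a unique contraction to $\PP^1$ that sends the first three single points to $b_1,b_2,b_3$. Approaching $\xi$ from a general point of our component, we obtain a point $\alpha_1\in\mathcal{B}$. Over the component of its target that is not contracted, the cover is $C'$. Over each free $x_l$, the source contains a rational curve joining the two points of $y_l$.

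Divide the free pairs into $s_0=\lfloor N_1/h\rfloor$ groups of size $h$, with some left over. Choose distinct points $u_1,\ldots,u_{s_0}\in\PP^1(\kappa)$ other than the $b_i$. Since $h\geq k-1$, there is a point $(\bar y_l)\in Y^{N_1}(\kappa)$ such that the $\bar y_l$ in group $j$ lie over $u_j$ and are the edges of a connected graph on the fiber of $C'$ over $u_j$. We place the leftover $\bar y_l$ away from these fibers. By properness, we can specialize $(\alpha_1,(y_l))$ to a point $(\alpha_2,(\bar y_l))$ of $\mathcal{B}\times Y^{N_1}$.

The $2c_2$ pairs that are not free specialize to at most $2c_2$ of the points $u_j$. Discard the corresponding groups. For each remaining $j$, the tree contracted to $u_j$ in the target of $\alpha_2$ carries exactly the set $I_j$ of $2h$ marked points in group $j$. The cover of the uncontracted component is still $C'$, so it is unramified at $u_j$. The curve joining the points of $y_l$ specializes to a connected curve over this tree, which links the points of $\bar y_l$. By our choice of graph, the preimage of the tree is connected.

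\emph{Step 3: making the tails general.} Let $\Delta_{I_j}\subset\overline{M}_{0,pn}$ be the boundary divisor that separates $I_j$ from the other marked points. Intersect $\mathcal{B}$ with the preimages of these Cartier divisors, and take a component $\mathcal{B}'$ through $\alpha_2$. The image of $\mathcal{B}'$ has codimension at most $c_2$ in the stratum $\bigcap_j\Delta_{I_j}$. This stratum is a product with one factor $\overline{M}_{0,2h+1}$ for each $j$, so $\mathcal{B}'$ dominates all but at most $c_2$ of these factors.

The ramification over the node cutting off $I_j$, and the number of connected components of the cover beyond this node, are constant along $\mathcal{B}'$. A general point $\alpha_3\in\mathcal{B}'(\kappa)$ therefore has at least
\[
s_0-3c_2\geq N/h-4c_2
\]
tails with moduli in $V$. Finally, choose a curve in $\mathcal{B}$ through $\alpha_3$ whose general point satisfies Proposition~\ref{Prop:Amplify}(1). After a finite base change, it gives the desired family.
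\end{proof}

\section{Dimensions of Universal Splitting Type Loci}\label{Sec:Dim}

We now combine Theorem~\ref{Thm:Gap} with Proposition~\ref{Prop:Tails}. The idea is that each general tail forces a zero of $\theta$, while each remaining branch point allows only half a pole.

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
The second assertion follows from the definition of $\cS_{g,k}$, since the stratum of $\mathrm{Bun}_k(\PP^1)$ of type $\bmu$ is smooth of codimension $|\bmu|$. If $\cS_{g,k}=\cH_{g,k}$, then Lemmas~\ref{Lem:Obstruction} and~\ref{Lem:Twist} give a hollow endomorphism on a generic link with $a'-a\leq-2$, contradicting Proposition~\ref{Prop:Mono}. It remains to prove the linear bound, and we keep the notation of Section~\ref{Sec:Frob}.

The covers of genus $G$ for which the conclusion of Theorem~\ref{Thm:Gap} fails form a constructible subset of the Hurwitz scheme over $\ZZ[1/k!]$. Their branch divisors form a constructible set that is not dense in characteristic zero, hence not dense in characteristic $p$ for large $p$. So there is a dense open set $V\subseteq M_{0,2h+1}$ over $\kappa$ such that this conclusion holds over every tail with moduli in $V$.

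Take the family of Proposition~\ref{Prop:Tails}, over a ring $R$, and let $s$ be its number of tails with moduli in $V$. We claim that
\begin{equation}\label{eq:count}
s(h+1)\leq pn/2 .
\end{equation}
We may assume that $s>0$. Choose a coordinate on the generic target so that $\infty$ does not specialize to these tails, and trivialize $\cO(-2p)$ over $\mathbb{A}^1$. The points that specialize to the $j$th tail, away from its node, form a closed disc $\mathbb{D}_j=\{|w_j|\leq1\}$ for a suitable affine coordinate $w_j$. These discs are disjoint.

Over $\operatorname{Spec}R[w_j]$ the source is smooth, so $L$ extends to a line bundle. As in Lemma~\ref{Lem:Limit}, a scalar multiple of $\theta$ reduces to a nonzero nilpotent hollow endomorphism $\bar\theta$ over the affine part of the tail. For each cyclic sequence $\mathbf{i}=(i_1,\ldots,i_\ell)$ of distinct sheets, put
\[
\theta_{\mathbf{i}}=\theta_{i_1,i_2}\theta_{i_2,i_3}\cdots\theta_{i_\ell,i_1}.
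\]
This product does not depend on a trivialization of $L$.

On each tail, some $\bar\theta_{\mathbf{i}}$ has a pole of order greater than its length $\ell$ at $w_j=\infty$. To see this, suppose not. For each nonzero entry $\bar\theta_{i,i'}$, give the arrow $i\to i'$ a weight equal to the pole order of this entry minus one. Then no cycle has positive weight. Let $d_i$ be the greatest weight of a path starting at $i$, allowing the empty path. The entry $\bar\theta_{i,i'}$ has pole order at most $1+d_i-d_{i'}$. Extend the line bundle over $\infty$ by allowing poles of order $d_i$ on sheet $i$. Then $\bar\theta$ becomes a regular map with values in $\cO(1)$, contradicting the choice of $V$.

Now choose general constants $\epsilon_{\mathbf{i}}\in\kappa$, and define
\[
P(\theta)=\prod_{\varsigma\in S_k}\ \sum_{\mathbf{i}}\epsilon_{\mathbf{i}}\,\theta_{\varsigma(\mathbf{i})}^{\,k!/\ell(\mathbf{i})}.
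\]
This expression is symmetric in the sheets and homogeneous of degree $e=(k!)^2$ in the entries. It is therefore a rational section of $\cO(-2pe)$ on the generic target. On each tail, every factor of $P(\bar\theta)$ has a pole of order greater than $k!$ at infinity. So $P(\bar\theta)$ is nonzero, with a pole of order greater than $e$. Since it is the reduction of a scalar multiple of $P(\theta)$, we see that $P(\theta)\neq0$, and that its number of zeros minus its number of poles in $\mathbb{D}_j$ is greater than $e$.

Away from the branch points, $P(\theta)$ is regular. At a branch point $y^2=x$, the entries of $\theta$ in a local trivialization of $L$ have at most simple poles in $y$. Hence $P(\theta)$ has a pole of order at most $e/2$ there. There are $pn-2hs$ branch points outside the discs. Adding up zeros and poles, we obtain
\[
-2pe\geq se-\frac e2(pn-2hs),
\]
which implies \eqref{eq:count}.

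Substitute the bound on $s$ from Proposition~\ref{Prop:Tails}, divide by $p$, and let $p\to\infty$. This yields
\[
\Big(\frac{n}{2h}-4c_1\Big)(h+1)\leq\frac n2,\qquad\text{that is,}\qquad c_1\geq\frac{n}{8h(h+1)} .
\]
Since $n\geq2g$ and $h+1=G+k\leq12k^3$, we conclude that $c+(k+1)^2\geq g/(576k^6)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Main}]
By Theorem~\ref{Thm:Main}, the subvariety $\cZ$ is not contained in $\cS_{g,k}$. Over the complement of $\cS_{g,k}$, the locus of type $\bmu$ in the relative Picard scheme is empty or of dimension $n+g-|\bmu|$. Its fiber over a general point of $\cZ$ is therefore empty or of dimension at most $(n+g-|\bmu|)-(n-c)$. Only finitely many splitting types occur over $\cH_{g,k}$ up to twisting by $\cO(1)$, so a single open subset of $\cZ$ works for all $\bmu$. For the last assertion, apply this to each component of the closure of the locus in question that has codimension less than $c_0(g,k)$.
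\end{proof}

We close by showing that the codimension of $\cS_{g,k}$ cannot grow faster than linearly.

\begin{example}\label{Ex:Sharp}
Let $k\geq4$ and $m\geq2$, and consider the curves
\[
y^k+f_2y^{k-2}+\cdots+f_k=0,\qquad f_i\in H^0(\cO(im)),
\]
in the total space of $\cO(m)$. A general such curve is smooth, connected and simply branched, with $\pi_*\cO_C=\bigoplus_{i=0}^{k-1}\cO(-im)$ and genus $g=\binom k2m-k+1$. Up to scalars, $y$ is the only section of $\pi^*\cO(m)$ with trace zero. These covers therefore form a family of dimension $\sum_{i=2}^k(im+1)-1$, whose codimension in $\cH_{g,k}$ is
\[
c=\binom{k-1}2m-k+2<g .
\]
For the splitting type $\bmu$ of $\cO_C$, we have $|\bmu|=\binom{k+1}3m-\binom k2$, so
\[
|\bmu|-g-c=\binom{k-1}3m-\binom{k-2}2>0 .
\]
Thus $\mathcal{W}^{\bmu}$ has larger than expected dimension along this family, and the family is contained in $\cS_{g,k}$.
\end{example}

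\end{document}
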